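# Arithmeticity, Lorentzian lattices, and K3 surfaces.

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.
2. Notation and the main theorem.
3. Proof of the main theorem.
4. The automorphism group of a K3 surface.
5. Examples.

## 1. Introduction.

This paper decides, with finitely many exceptions, when the automorphism group of a complex projective K3 surface $X$ is commensurable with an arithmetic group. If the Picard lattice of $X$ avoids a certain finite set, this happens exactly when the Picard number $\rho$ is at most 3 or $X$ has no smooth rational curves.

We deduce this from a theorem about the quotient $\Gamma_L$ of the automorphism group of a Lorentzian lattice $L$, of dimension $n+1\ge4$, by its reflection group. Up to scaling, and counting all dimensions together, there are only finitely many $L$ for which a subgroup of finite index in $\Gamma_L$ is the fundamental group of an aspherical manifold of dimension less than $n$. For every other $L$ that has a reflection, $\Gamma_L$ is commensurable neither with an arithmetic group nor with a discrete subgroup of finite covolume in a semisimple Lie group.

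Mazur [Mz, section 7] asked whether the group of components of the automorphism group of a projective variety is always arithmetic. Borcherds [B] described several groups of this kind by embedding Picard lattices in $II_{1,25}$. He showed that one of them is not isomorphic to an arithmetic group, although it is virtually free, and raised the problem of telling which ones are arithmetic [B, example 5.8]. Totaro [To] found the first K3 surfaces whose groups are not even commensurable with arithmetic groups. His criterion needs an elliptic fibration with no reducible fibres and a second one of positive Mordell–Weil rank.

The known finiteness theorems concern groups that are small in some sense. Nikulin proved that in each dimension at least 3 there are only finitely many $L$, up to scaling, for which $\Gamma_L$ is finite, or fixes a norm 0 vector, or has a finite orbit of negative norm vectors; see [N95], [N97]. In dimension at least 4 these are special cases of our theorem. The K3 surfaces with virtually abelian automorphism group have been classified by Nikulin, Vinberg, Yu, Brandhorst, Kirschmer and Mezzedimi; see the account in [Ki]. Fujiwara, Oguiso and Yu [F-O-Y] listed the 166 Picard lattices with $\rho\ge6$ for which the group is non-elementary and word hyperbolic. They observed that for $\rho=5$ there are infinitely many. Kikuta [Ki] proved quasi-isometric rigidity for a class of surfaces with $\rho=4$ or 5 whose smooth rational curves meet each other at least three times.

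We get two further results about K3 surfaces. Mukai conjectured that the virtual cohomological dimension of $Aut(X)$, for $X$ elliptic, is the largest Mordell–Weil rank of its fibrations (see [Ta]). This fails for infinitely many Picard lattices with $\rho=5$ [F-O-Y], and we prove it for all but finitely many with $\rho\ge6$. For $\rho=20$ we settle arithmeticity completely: only Vinberg's two "most algebraic" surfaces [V83] have groups commensurable with arithmetic groups. We do not list the exceptions for other values of $\rho$.

The proof starts from Siegel's formula, which shows that the mirrors of $L$ are sparse when its dimension or discriminant is large. For $n\ge5$ we use the formula again to find a cusp lying on no mirror, and then follow Totaro. The use of cusps and mass formulas to study reflection groups goes back to Vinberg [V84] and Esselmann [E], and Biermann [Bi] found definite lattices with few automorphisms in genera of large determinant. For $n=3$ and $n=4$ such a cusp need not exist. When $n=4$ we show that $\Gamma_L$ has positive Euler characteristic; Bowen [Bw] uses $L^2$-Betti numbers in a related way. When $n=3$ we build a Heegaard splitting out of the mirrors and compare it with the spectral gap of congruence manifolds. This gap was applied to reflection groups in [A-B-S-W].

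The main result is theorem 2.4, which is proved in section 3. Section 4 applies it to K3 surfaces and treats $\rho=20$, and section 5 gives examples.

## 2. Notation and the main theorem.

A **lattice** $L$ is a free $\mathbf Z$-module of finite rank, called its dimension, with a nondegenerate integer valued symmetric bilinear form. We write $L^*$ for its dual, $x^2$ for the norm $(x,x)$, and $L(t)$ for the rescaling of $L$ with form multiplied by $t$. We call $L$ **reduced** if its inner products have no common factor. Every lattice is a positive rescaling of a unique reduced lattice $L_0$, and we write $e(L)$ for the exponent of $L_0^*/L_0$. There are only finitely many reduced lattices with given dimension and given $e$, because their determinants are bounded.

The lattice $L\otimes\mathbf Z_p$ is an orthogonal sum of $p^a$-modular Jordan blocks. Its **spread** $s_p$ is the difference between the largest and smallest exponents $a$ that occur. We have $e(L)=\prod p^{s_p}$.

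A **$k$-root** of $L$ is a primitive vector $u$ with $u^2<0$ and $k(u,L)\subseteq u^2\mathbf Z$. A **root** is a 2-root, in other words a primitive vector of negative norm whose reflection preserves $L$.

Suppose that $L$ is **Lorentzian**, of signature $(1,n)$. The group $Aut(L)^+$ preserving the positive cone acts on hyperbolic space $H^n$, with finite covolume if $n\ge2$. The hyperplanes orthogonal to the roots are the **mirrors**, and their reflections generate a normal subgroup $W_L$. We fix a closed chamber $D$ of $W_L$ and write $\Gamma_L$ for its stabilizer, so that $Aut(L)^+=W_L\rtimes\Gamma_L$.

A **cusp** is a primitive norm 0 vector $c$ in the closure of the positive cone. Its **frame** is the negative definite lattice $K_c=c^\perp/\mathbf Zc$, and its stabilizer is virtually $\mathbf Z^{n-1}$. We fix an invariant family of disjoint open horoballs, one at each cusp; the group $Aut(L)^+$ acts cocompactly on their complement. A mirror meeting one of the horoballs passes through its cusp $c$, and then its reflection induces a reflection of $K_c$.

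Suppose that a locally finite family of hyperplanes is invariant under a torsion free subgroup $G$ of finite index in $Aut(L)^+$. Its **density** is the $(n-1)$-dimensional volume of its image in $H^n/G$ divided by the volume of $H^n/G$. This does not depend on $G$. We write $\nu_k(L)$ for the density of the hyperplanes orthogonal to $k$-roots. If $K$ is negative definite we write $\nu_k(K)$ for the average number of $k$-roots of the lattices in its genus, each weighted by the inverse of the order of its automorphism group.

**Example 2.1.** The hyperplanes orthogonal to the norm $-1$ vectors of $I_{1,3}$ cut $H^3$ into right angled bipyramids. Each has six faces of area $\pi/2$, and its volume is Catalan's constant $C$. So $\nu_1(I_{1,3})=3\pi/(2C)$.

Two groups are **commensurable** if they have isomorphic subgroups of finite index. We call a group **lattice-like** if it is commensurable either with an arithmetic subgroup of a linear algebraic group over $\mathbf Q$, or with a discrete subgroup of finite covolume in a connected semisimple Lie group with finite centre.

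We write $d(\Gamma)$ for the least dimension of an aspherical manifold, not necessarily compact, whose fundamental group is a subgroup of finite index in $\Gamma$. This is a virtual form of the action dimension of [B-K-K]. It is a commensurability invariant, it cannot increase on passing to a subgroup, and it is at most $n$ for subgroups of $Aut(L)^+$. The next observation is taken from the proof of [To, theorem 6.1].

**Lemma 2.2.** *If $\Gamma$ contains $\mathbf Z^m$ with infinite index then $d(\Gamma)>m$.*

Proof. Otherwise, multiplying by a Euclidean space if necessary, we get an aspherical $m$-manifold with an infinite sheeted cover whose fundamental group is $\mathbf Z^m$. The cover is a noncompact $m$-manifold with nonzero $m$th homology, which is impossible. ∎

**Example 2.3.** If $n\ge2$ then $d(Aut(L)^+)=n$. This follows from lemma 2.2 if $L$ has a cusp, and from the cohomological dimension if it does not. On the other hand $d(\Gamma_L)<n$ if $\Gamma_L$ is virtually abelian or virtually preserves a hyperplane, which covers the three cases considered by Nikulin. For $L=II_{1,25}$ the group $\Gamma_L$ is virtually $\mathbf Z^{24}$ by [C], so $d(\Gamma_L)=n-1$.

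**Theorem 2.4.** *There is a finite set $\mathcal E$ of lattices with the following property. Suppose that $L$ is a Lorentzian lattice of any dimension $n+1\ge4$, and is not a rescaling of a member of $\mathcal E$. Then:*

1. *$d(\Gamma_L)=n$.*
2. *If $n\ge5$ then some cusp of $L$ lies on no mirror.*
3. *If $G$ has finite index in $Aut(L)^+$, and $W\ne1$ is a normal subgroup of $G$ generated by reflections, then $d(G/W)=n$ and $G/W$ is not lattice-like.*

## 3. Proof of the main theorem.

We first show that the density of the mirrors tends to 0 as $L$ varies. We then show that $d(\Gamma_L)=n$ for all but finitely many $L$, by separate arguments for $n\ge5$, $n=4$ and $n=3$. The last step is to deduce part 3 from part 1.

We quote Siegel's theorem in the following form. Write $v_j$ for the volume of the unit sphere in $\mathbf R^j$. For a lattice $M$ of dimension $N$ and a positive integer $k$ put
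$$\delta_p=\lim_{j\to\infty}p^{-j(N-1)}\,\#\{x\in M/p^jM: x^2\equiv-k \bmod p^j\},\qquad \sigma(M,k)=|\det M|^{-1/2}\prod_p\delta_p .$$

**Theorem 3.1** (Siegel)**.** *Suppose that $N\ge4$.*

1. *If $M$ is negative definite, the weighted average over its genus of the number of vectors of norm $-k$ is $\frac12v_Nk^{N/2-1}\sigma(M,k)$.*
2. *If $M$ is Lorentzian, the hyperplanes orthogonal to its vectors of norm $-k$ have density $\frac14v_{N-1}k^{N/2-1}\sigma(M,k)$.*

Part 1 is in [S35]. Part 2 is the formula of [S51] for the measure of the representations of $-k$, written in terms of hyperbolic volumes. It holds for each class, and not just on average over the genus, because $N\ge4$; see also [Kn]. In example 2.1 we have $\delta_2=3/2$ and the other factors have product $1/C$, in agreement with the formula.

**Lemma 3.2.** *There are constants $\epsilon_{k,N}$, tending to 0 as $N\to\infty$ for fixed $k$, such that*
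$$\nu_k(M)\le\epsilon_{k,N}\,e(M)^{-1/3}$$
*for every Lorentzian or negative definite lattice $M$ of dimension $N\ge4$.*

Proof. We may assume that $M$ is reduced, and we put $e=e(M)$. Let $u$ be a $k$-root of norm $-m$, with $(u,M)=f\mathbf Z$. Then $u/f$ has order $f$ in $M^*/M$, so $f$ divides $e$ and $m$ divides $ke$.

Let $M_m$ be $M\cap(m/k)M^*$ with its form multiplied by $k/m$. This is an integral lattice, and $u$ is a vector of it of norm $-k$. If $m/k$ has valuation $b$ at $p$, then a $p^a$-modular block of $M$ gives a $p^{|a-b|}$-modular block of $M_m$. Both $a=0$ and $a=s_p$ occur, so $|\det M_m|\ge e$. Also $\det M_m$ is divisible only by primes dividing $ke$.

We bound the local densities of $M_m$. If $p\nmid2ke$, the usual count of points on a smooth quadric gives $\delta_p\le1+p^{-2}$. For any $p$, the distribution of $x^2$ for random $x\in M_m\otimes\mathbf Z_p$ is invariant under multiplication by squares of units. So it has constant density $\delta_p$ on the set $-k\mathbf Z_p^{\times2}$. This set has measure at least $|k|_p/8$, so $\delta_p\le8/|k|_p$. If $\omega$ is the number of primes dividing $2ke$, we get
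$$\sigma(M_m,k)\le\zeta(2)\,k\,8^\omega e^{-1/2}.$$

We now apply theorem 3.1 to each $M_m$ and sum over the divisors $m$ of $ke$. In the definite case this is legitimate because $M\mapsto M_m$ commutes with the adelic orthogonal group, and the weights on both genera come from the invariant probability measure on its quotient by the rational orthogonal group. The number of divisors of $ke$, multiplied by $8^\omega$, is at most $e^{1/6}$ times a constant depending only on $k$. The lemma follows because $v_Nk^{N/2}\to0$. ∎

Until lemma 3.10 we fix a Lorentzian lattice $L$ with $n\ge3$ that has a root, and put $\nu=\nu_2(L)$. Let $G_0$ be the subgroup of $Aut(L)^+$ acting trivially on $L/3L$. It is normal, torsion free and orientation preserving. Put $Y=H^n/G_0$ and $\Gamma_0=\Gamma_L\cap G_0$. The mirrors cut $Y$ into a finite number $q$ of pieces, each isometric to the interior of $D/\Gamma_0$. Each mirror has two sides, so the ratio of the boundary volume of $D/\Gamma_0$ to its volume is $2\nu$.

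**Lemma 3.3.** *If a subgroup of finite index in $\Gamma_L$ fixes a point at infinity, then $\nu\ge(n-1)/2$.*

Proof. We may assume that the subgroup $\Gamma$ lies in $\Gamma_0$. The gradient of a Busemann function at the fixed point is a $\Gamma$-invariant unit vector field of divergence $n-1$. Apply the divergence theorem to $D/\Gamma$ with its cusps cut off. The volumes of the cuts tend to 0 as they recede, so the boundary volume of $D/\Gamma$ is at least $n-1$ times its volume. ∎

**Lemma 3.4.** *If $n\ge5$ then $L$ has a cusp $c$ with $e(K_c)\ge e(L)^{1/2}/8$.*

Proof. Put $N=n+1$, fix a prime $p$, and let $M=L\otimes\mathbf Z_p$ have spread $s$. Each isotropic line of $M\otimes\mathbf Q_p$ has a frame, defined as for $L$.

Suppose first that $M$ has an orthogonal basis $x_1,\dots,x_N$, whose norms have valuations $a_1\le\dots\le a_N$. We will find a frame of spread at least $s/2$. The sum of $a_N-a_3$ and $a_{N-2}-a_1$ is at least $s$. Replacing $M$ by $M^*$ exchanges these two numbers and replaces each frame by its dual, which has the same spread. So we may assume that $a_N-a_3\ge s/2$, and after rescaling that $a_1=0$.

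Every quadratic form in five variables over $\mathbf Q_p$ is isotropic, so there is an isotropic vector $c\neq0$ in the span of $x_1,\dots,x_5$. As $N\ge6$, the vector $x_N$ spans an orthogonal summand of the frame of $c$. Hence the largest exponent of this frame is at least $a_N$.

The span of $x_1,x_2,x_3$ has a 2-dimensional direct summand $P$ orthogonal to $c$. Suppose that all inner products in $P$ vanish modulo $p^{a_3+1}$. Write the Gram matrix of the span in a basis extending one of $P$. Its columns then generate a submodule of $(\mathbf Z/p^{a_3+1}\mathbf Z)^3$ that can be generated by two elements, whereas the diagonal Gram matrix shows that three are needed. This contradiction shows that the smallest exponent of the frame is at most $a_3$, so its spread is at least $s/2$.

An orthogonal basis always exists if $p$ is odd. If $p=2$, then $M$ is an orthogonal sum of modular lattices of dimension 1 or 2, and those of dimension 2 have diagonal sublattices of index 2. So $M$ has a diagonal sublattice containing $2M$. Passing to it changes the spread of $M$, and of any frame, by at most 2. Therefore $M$ has a frame of spread at least $s/2-3$.

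The isomorphism class of the frame is a locally constant function on the $p$-adic quadric of isotropic lines, since the orbits of $Aut(M)$ are open. The quadric of $L$ has a rational point by Meyer's theorem, so it satisfies weak approximation. We take a rational isotropic line close to the chosen lines at all primes dividing $e(L)$. ∎

**Lemma 3.5.** *Every lattice in the genus of a frame of $L$ is a frame of $L$.*

Proof. Write $L\otimes\mathbf Q$ as the orthogonal sum of a hyperbolic plane containing the cusp $c$ and a space $V$, which we identify with $K_c\otimes\mathbf Q$. A lattice in the genus of $K_c$ is isomorphic to $gK_c$, where $g=(g_p)$ with $g_p\in SO(V\otimes\mathbf Q_p)$ and $g_p=1$ for almost all $p$.

Extend $g_p$ to an isometry $h_p$ of $L\otimes\mathbf Q_p$ that acts on the two isotropic lines of the plane by $t_p$ and $t_p^{-1}$. Here $t_p$ represents the spinor norm of $g_p$, and $t_p=1$ when $g_p=1$. Then $h_p$ has trivial spinor norm, and the frame of $hL$ at the line $\mathbf Qc$ is $gK_c$. By strong approximation for indefinite forms [O, 104:4], the lattice $hL$ is isomorphic to $L$. ∎

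**Lemma 3.6.** *Up to scaling, all but finitely many $L$ with $n\ge5$ have a cusp on no mirror and satisfy $d(\Gamma_L)=n$.*

Proof. Take $c$ as in lemma 3.4. By lemma 3.2 we have $\nu<(n-1)/2$ and $\nu_2(K_c)<1$ for all $L$ once $n$ is large. For each remaining $n$ these inequalities hold once $e(L)$ is large. So they fail for only finitely many reduced lattices.

When they hold, some lattice in the genus of $K_c$ has no roots, and by lemma 3.5 it is the frame of a cusp $c'$. No mirror passes through $c'$, so its horoball lies in a single chamber, which we may take to be $D$. Then $\Gamma_L$ contains the stabilizer of $c'$, and hence a group $\mathbf Z^{n-1}$ fixing $c'$. This has infinite index in $\Gamma_L$ by lemma 3.3, so $d(\Gamma_L)=n$ by lemma 2.2. ∎

For $n=3$ and $n=4$ we use a form of Zaslavsky's formula for dissections [Z]. A **flat** is a nonempty intersection of mirrors in $H^n$, where we include $H^n$ itself. For a flat $Z$, let $\mu(Z)$ be the value at $Z$ of the Möbius function of the finite arrangement of mirrors containing $Z$. It has sign $(-1)^{\operatorname{codim}Z}$. Its absolute value is 1 in codimension 0 or 1, and is $m-1$ if $Z$ has codimension 2 and lies on $m$ mirrors. Write $\bar Z$ for the quotient of $Z$ by its stabilizer in $G_0$.

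**Lemma 3.7.** *We have $q\chi(\Gamma_0)=\sum|\mu(Z)|\chi(\bar Z)$, summed over the $G_0$-orbits of flats.*

Proof. The sum of $\mu(Z)$ over the flats containing a point is 1 if the point lies on no mirror and 0 otherwise. The stratification of $Y$ by the mirrors is locally finite and is a product in each cusp. So it has finitely many strata, each a finite union of open cells. We can therefore integrate the identity over $Y$ with respect to the compactly supported Euler characteristic $\chi_c$. This gives $q\chi_c(\operatorname{int}D/\Gamma_0)=\sum\mu(Z)\chi_c(\bar Z)$. The lemma follows because $\chi_c=(-1)^j\chi$ for these manifolds in dimension $j$. ∎

If $Z$ has dimension 0 or 1 then $\chi(\bar Z)\ge0$. Otherwise $\bar Z$ has finite volume, as $Z$ is rational. By the Gauss–Bonnet theorem $\chi(\bar Z)$ is then $-\operatorname{vol}(\bar Z)/2\pi$ in dimension 2, is 0 in dimension 3, and is $3\operatorname{vol}(\bar Z)/4\pi^2$ in dimension 4.

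**Lemma 3.8.** *If $n=4$ and $\nu$ is less than a certain absolute constant, then $\chi(\Gamma_0)>0$ and $d(\Gamma_L)=4$.*

Proof. Let $r$ and $s$ be roots whose mirrors cross. Then $j=4-4(r,s)^2/(r^2s^2)$ is 1, 2, 3 or 4. The vector $u=2s-2(s,r)r/r^2$ lies in $L\cap r^\perp$ and has norm $js^2$. For $x\in L\cap r^\perp$ we have $(u,x)=2(s,x)\in s^2\mathbf Z$. So $u$ is a multiple of a 12-root of the 4-dimensional Lorentzian lattice $L\cap r^\perp$.

By lemma 3.2, the 2-dimensional flats in any one mirror therefore have density at most $\epsilon_{12,4}$ in that mirror. Summing over the mirrors shows that $\sum|\mu(Z)|\operatorname{vol}(\bar Z)$, taken over the orbits of 2-dimensional flats, is at most $\epsilon_{12,4}\,\nu\operatorname{vol}(Y)$. Lemma 3.7 gives
$$q\chi(\Gamma_0)\ge\Big(\frac3{4\pi^2}-\frac{\epsilon_{12,4}\,\nu}{2\pi}\Big)\operatorname{vol}(Y),$$
which is positive for small $\nu$. For small $\nu$ the group $\Gamma_0$ is also infinite, by lemma 3.3.

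Suppose that a subgroup of finite index in $\Gamma_0$ is the fundamental group of an aspherical 3-manifold, which we may take to be orientable. The subgroup is infinite and finitely generated. By Scott's core theorem [Sc] it is the fundamental group of a compact aspherical 3-manifold with no spheres in its boundary. Its Euler characteristic is half that of the boundary, and so is not positive. This contradiction shows that $d(\Gamma_L)=4$. ∎

The case $n=3$ uses two known inequalities for the Cheeger constant $h(Y)$. The first is Lackenby's [L, theorem 4.1]: if $Y$ is an orientable hyperbolic 3-manifold of finite volume and $S$ is a Heegaard surface of its compact core, then
$$h(Y)\operatorname{vol}(Y)\le4\pi|\chi(S)|.$$

The second is that our manifolds satisfy $h(Y)\ge h_0$ for an absolute constant $h_0>0$. Indeed $G_0$ contains the image of a congruence subgroup of the spin group of $L$, which is a form of $SL_2$ over an imaginary quadratic field. The nonzero spectrum of the Laplacian on such a congruence quotient is at least $3/4$, by [G-J] and the Jacquet–Langlands correspondence; see [Vg]. The same then holds for $Y$. Buser's inequality, in the finite volume form of [D-M], turns this into a lower bound for $h(Y)$.

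**Lemma 3.9.** *If $n=3$ and $\nu$ is less than a certain absolute constant, then $d(\Gamma_L)=3$.*

Proof. Suppose that $d(\Gamma_L)\le2$. Then $\Gamma_0$ is virtually free, and hence free, or else it is virtually the fundamental group of a closed aspherical surface. Let $Y_0$ be the compact manifold obtained by removing the horoballs from $Y$. The mirrors cut $Y_0$ into $q$ compact orientable irreducible manifolds with fundamental group $\Gamma_0$. Each is a handlebody or an interval bundle over a closed surface [H, theorems 5.2 and 10.6].

By a **face** we mean a component of the set of points of $Y$ lying on exactly one mirror. Let $F$ be the number of faces, so that $q\le2F$. A face is a hyperbolic surface of finite area with piecewise geodesic boundary. Its angles are 0, at ideal vertices, or are angles of the chambers of finite crystallographic reflection groups of rank 3. So they lie in a fixed finite subset of $[0,\pi/2]$. The area of a face is $\sum(\pi-\theta)-2\pi\chi$, summed over its angles $\theta$, and numbers of this form have no point of accumulation. Hence every face has area at least some absolute constant $a>0$, and
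$$F\le\nu\operatorname{vol}(Y)/a.$$
Lemma 3.7 also gives $-q\chi(\Gamma_0)\le\nu\operatorname{vol}(Y)/2\pi$.

We construct a graph $A$ in $Y_0$. Start with the points lying on more than one mirror. Add arcs and loops in the faces so that what remains of each face in the interior of $Y_0$ is an open disc. If the pieces are interval bundles, add one fibre in each piece, with its ends moved onto the rest of the graph or onto $\partial Y_0$. Removing a fibre turns an interval bundle into a handlebody and lowers its Euler characteristic by 1.

Let $B$ be the complement in $Y_0$ of an open regular neighbourhood of $A\cup\partial Y_0$. It is connected and consists of $q$ handlebodies joined by one 1-handle for each face. So $B$ is a handlebody with $\chi(B)\ge q(\chi(\Gamma_0)-1)-F$. The closed neighbourhood is connected because $\partial B$ is, so it is a compression body. Thus $S=\partial B$ is a Heegaard surface, and
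$$-\chi(S)=-2\chi(B)\le2\big(3F-q\chi(\Gamma_0)\big)\le\Big(\frac6a+\frac1\pi\Big)\nu\operatorname{vol}(Y).$$
The two inequalities for $h(Y)$ now give $h_0\le(24\pi/a+4)\nu$, which is false for small $\nu$. ∎

The remaining two lemmas hold for any discrete, virtually torsion free group $\Gamma$ of isometries of $H^n$. They adapt the argument of [To, theorem 6.1].

**Lemma 3.10.** *If $\Gamma$ is lattice-like and not virtually abelian, then it is commensurable with a discrete group of isometries of finite covolume of a rank 1 symmetric space of noncompact type.*

Proof. We freely pass to subgroups of finite index, and assume that $\Gamma$ is torsion free. A nontrivial normal subgroup has the same infinite limit set as $\Gamma$. So it contains a nonabelian free group and has trivial centralizer.

If $\Gamma$ is arithmetic, it follows that $\Gamma$ meets the radical of the algebraic group trivially. It then maps isomorphically onto an arithmetic subgroup of the semisimple quotient. So in either case $\Gamma$ is a discrete subgroup of finite covolume in a semisimple Lie group, which we may take to have no centre and no compact factors. It is irreducible, as it is not virtually a product of two infinite groups.

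If the rank were at least 2, every nontrivial normal subgroup would have finite index, by Margulis's theorem [Ma, chapter IV]. But a non-elementary discrete group of isometries of $H^n$ is acylindrically hyperbolic, and so has nontrivial normal subgroups of infinite index [D-G-O, theorem 8.1]. ∎

**Lemma 3.11.** *If $n\ge3$, $d(\Gamma)=n$, and $\Gamma$ has infinite covolume, then $\Gamma$ is not lattice-like.*

Proof. A virtually abelian discrete group has $d<n$. So if $\Gamma$ is lattice-like, we may assume by lemma 3.10 that it is the fundamental group of a rank 1 locally symmetric manifold $X$ of finite volume. We have $\dim X\ge d(\Gamma)=n$. The cohomological dimension of $\Gamma$ is at most $n-1$, because $H^n/\Gamma$ is not compact. Hence $X$ is noncompact and of dimension exactly $n$.

The fundamental groups $P_i$ of the cusps of $X$ are pairwise nonconjugate maximal virtually nilpotent subgroups, of cohomological dimension $n-1\ge2$. So in $H^n$ each $P_i$ is the full stabilizer of a point at infinity, and acts cocompactly on the horospheres about it. These groups therefore give distinct cusps of $H^n/\Gamma$, with closed cross sections.

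Cut off these cusps to get an aspherical manifold $X'$ with compact boundary. The fundamental classes of the $P_i$ have sum 0 in $H_{n-1}(\Gamma,\mathbf Z/2\mathbf Z)$, because they bound the compact core of $X$. So $\partial X'$ is null homologous modulo 2 in $X'$, which forces $X'$ to be compact. Then $H^n/\Gamma$ has finite volume, contrary to assumption. ∎

Proof of theorem 2.4. If $L$ has no roots, part 1 is example 2.3, part 2 is Meyer's theorem, and part 3 is empty. For lattices with a root, parts 1 and 2 hold outside a finite set $\mathcal E$ of reduced lattices, by lemma 3.6 when $n\ge5$, and by lemmas 3.2, 3.8 and 3.9 when $n$ is 3 or 4.

For part 3, let $D_W$ be the chamber of $W$ containing $D$. The group $G/W$ is isomorphic to the stabilizer of $D_W$ in $G$. This contains $G\cap\Gamma_L$, so $d(G/W)=n$. It has infinite covolume because it preserves a proper closed convex subset of $H^n$. Lemma 3.11 completes the proof. ∎

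## 4. The automorphism group of a K3 surface.

Let $X$ be a complex projective K3 surface with Picard lattice $L$ of dimension $\rho$. Let $W^{(2)}$ be the group generated by reflections in norm $-2$ vectors. It is nontrivial exactly when $X$ contains a smooth rational curve. By the Torelli theorem [P-S], $Aut(X)$ is commensurable with the stabilizer $\Gamma\cong Aut(L)^+/W^{(2)}$ of the nef cone.

Every cusp is conjugate under $W^{(2)}$ to a nef one, and the nef cusps correspond to the genus one fibrations of $X$. The **rank** of a cusp is $\rho-2$ minus the dimension of the span of the norm $-2$ vectors in its frame. It equals the Mordell–Weil rank of the Jacobian fibration, and the stabilizer in $\Gamma$ of a nef cusp is virtually free abelian of this rank. See [Hu, chapters 11 and 15] for these facts.

**Theorem 4.1.** *There is a finite set of lattices such that the following hold whenever the Picard lattice of $X$ is not one of them.*

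1. *If $\rho\le3$, or $X$ has no smooth rational curves, then $Aut(X)$ is commensurable with an arithmetic group. Otherwise $Aut(X)$ is not lattice-like.*
2. *If $\rho\ge4$ then $d(Aut(X))=\rho-1$. In particular the commensurability class of $Aut(X)$ determines $\rho$ among these surfaces.*
3. *If $\rho\ge6$ then $X$ has a genus one fibration with no reducible fibres. The virtual cohomological dimension of $Aut(X)$ is $\rho-2$, and equals the largest Mordell–Weil rank of a fibration.*

Proof. We exclude the lattices $L_0(t)$, with $L_0\in\mathcal E$, that contain a vector of norm $-2$. There are finitely many, since $t$ must be 1 or 2.

If $\rho\le2$ then $\Gamma$ is finite or virtually $\mathbf Z$. If $W^{(2)}=1$ then $\Gamma=Aut(L)^+$ is arithmetic. If $\rho=3$ and $W^{(2)}\ne1$, then $\Gamma$ is a finitely generated Fuchsian group of infinite covolume, so it is commensurable with $1$, $\mathbf Z$ or $SL_2(\mathbf Z)$. The rest of parts 1 and 2 follows from theorem 2.4 and example 2.3.

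If $\rho\ge6$, some cusp is orthogonal to no norm $-2$ vector. This is part 2 of theorem 2.4 if $W^{(2)}\ne1$, and is trivial otherwise. The corresponding fibration has irreducible fibres and rank $\rho-2$, so $\Gamma$ contains $\mathbf Z^{\rho-2}$. The virtual cohomological dimension is at most $\rho-2$ because $H^{\rho-1}/\Gamma$ is not compact. ∎

To find the exceptions with $\rho=20$ we need some explicit cusps. In the rest of this section the lattices $K$, $T$, $E_8$ and so on are positive definite. We write the vectors of $II_{1,1}\oplus K(-1)$ as $(z,\alpha,\beta)$, with $z\in K$ and norm $2\alpha\beta-z^2$. The next lemma is Kneser's neighbour construction.

**Lemma 4.2.** *Suppose that $K$ is even, and that $y\in K$ is not in $3K$ and has norm divisible by 3. Then $II_{1,1}\oplus K(-1)$ has a frame $K'(-1)$ with $K'\subset K\otimes\mathbf Q$, such that every norm 2 vector of $K'$ has one of the following forms:*

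1. *a vector $z\in K$ with $(z,y)$ divisible by 3;*
2. *a vector $\pm y'/3$ with $y'\in y+3K$ and $y'^2=18$.*

Proof. Take $c=(y,3,y^2/6)$. A vector $(z,\alpha,\beta)$ is orthogonal to $c$ when $(z,y)=3\beta+\alpha y^2/6$. The map $(z,\alpha,\beta)\mapsto z-\alpha y/3$ identifies $c^\perp/\mathbf Zc$ with a lattice $K'$ and changes the sign of the norm. If 3 divides $\alpha$, we can subtract a multiple of $c$ to make $\alpha=0$, which gives the first form. Otherwise the image lies in $K\pm y/3$. ∎

**Theorem 4.3.** *Suppose that $\rho=20$. Then $Aut(X)$ is lattice-like if and only if the transcendental lattice $T$ of $X$ has determinant 3 or 4. In these two cases it is commensurable with $SL_2(\mathbf Z)$.*

Proof. For determinants 3 and 4, Vinberg [V83] showed that the group is virtually free and not virtually cyclic. So assume that $\det T>4$.

We have $L\cong II_{1,1}\oplus K(-1)$, both for $K=E_8^2\oplus T$ and for $K=D_{16}^+\oplus T$; see [Hu, chapter 14]. The norm 2 vectors of $T$ do not span it, so these two frames give distinct parabolic fixed points of $\Gamma$. Hence $\Gamma$ is not virtually abelian. Suppose that it is lattice-like. By lemma 3.10 it is commensurable with a discrete group of finite covolume in rank 1, which has two consequences.

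(i) The group $\Gamma$ has one end or is virtually free.

(ii) All cusps of rank at least 2 have the same rank.

Write the norm of $T$ as $2(a\xi^2+b\xi\eta+c\eta^2)$ with $0\le b\le a\le c$.

*Suppose that $a=1$.* Let $v\in T$ have norm 2, and let $w\in T$ be a primitive vector orthogonal to $v$. Then $w^2>2$, so $w^\perp$ is not a mirror of $W^{(2)}$. Let $f=(0,0,1)$ be the cusp with frame $(E_8^2\oplus T)(-1)$. Every norm $-2$ vector orthogonal to $f$ is orthogonal to $w$. Choose a chamber $D'$ of $W^{(2)}$ whose interior meets $w^\perp$ inside the horoball at $f$, and identify $\Gamma$ with its stabilizer. The group $\Gamma$ acts properly and cocompactly on the connected space $D''$ obtained by removing the horoballs from $D'$.

The lattice $L\cap w^\perp$ is $II_{1,1}\oplus(E_8^2\oplus A_1)(-1)$, whose norm $-2$ reflection group has a chamber of finite volume [N83]. So $D''\cap w^\perp$ is compact. The transvection
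$$x\mapsto x+(x,f)w-(x,w)f-\tfrac12(w,w)(x,f)f,$$
with inner products taken in $L$, fixes every norm $-2$ vector orthogonal to $f$. It therefore lies in $\Gamma$, and its positive and negative powers move a point to infinity on opposite sides of $w^\perp$. Hence $D''$, and so $\Gamma$, has more than one end.

By (i), $\Gamma$ is virtually free, and so is non-elementary and word hyperbolic. But by [F-O-Y, theorem 1.8 and its table], the only Picard lattices of dimension 20 with this property are those with $\det T=3$ or 4. This is a contradiction.

*Suppose that $a\ge2$.* Then $T$ has no vectors of norm 2, so the cusp with frame $(E_8^2\oplus T)(-1)$ has rank 2. We contradict (ii) by finding a cusp of rank at least 3.

Let $u\in T$ have coordinates $(1,1)$, so that $u^2=2(a+b+c)\geq 8$. Every other vector of $u+3T$ has norm at least $2(2a+c)\ge12$, because
$$a\xi^2+b\xi\eta+c\eta^2\ge a(\xi^2-|\xi\eta|+\eta^2)+(c-a)\eta^2.$$

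If $u^2\ge12$, take $K=D_{16}^+\oplus T$ and $y=(x,u)$, where $x=(1^j,0^{16-j})$ and $j\in\{8,10,12\}$ makes $y^2$ divisible by 3. The vectors of $x+3D_{16}^+$ have norm at least $j$ if their coordinates are integers, and at least $j/4+9(16-j)/4\ge12$ otherwise. So every vector of $y+3K$ has norm at least 20. By lemma 4.2 the norm 2 vectors of $K'$ lie in a root system $A_{j-1}D_{16-j}$, of dimension 15.

If $u^2=10$, take $K=E_8^2\oplus T$ and $y=(x,x,u)$ with $x=(2,0^7)$. The other vectors of $x+3E_8$ have norm at least $(3\sqrt2-2)^2>4$, so $y$ is the only vector of norm 18 in $y+3K$. The norm 2 vectors of $K'$ lie in $D_7^2\cup\{\pm y/3\}$, which again spans only 15 dimensions.

If $u^2=8$ then $T=\langle4\rangle^2$, and we use Nishiyama's method [Ni]. The vectors $(1^4,0^4)$ and $(0^4,1^3,-1)$ span a primitive copy of $T$ in $E_8$, with orthogonal complement $A_3^2$. Embed $A_3^2$ in the Niemeier lattice with root system $A_7^2D_5^2$, placing one $A_3$ in each $D_5$ as the span of the $e_i-e_j$ with $i,j\le4$. This embedding is primitive. Indeed $A_3$ is primitive in $D_5$, and every class of $(D_5^2)^*/D_5^2$ contains a vector of norm less than 4, so no nonzero class occurs as glue. The orthogonal complement $K'$ has the discriminant form of $T$, so $L\cong II_{1,1}\oplus K'(-1)$ by [N80]. The root system of $K'$ is $A_7^2$, which gives a cusp of rank 4. ∎

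## 5. Examples.

**Example 5.1.** The exceptions in theorem 4.1 include groups that are neither virtually free nor virtually abelian. The lattice $I_{1,10}(2)$ is the Picard lattice of the K3 double cover of a general Coble surface. By [V72], $I_{1,10}$ has two simple roots of norm $-1$ and ten of norm $-2$, and the latter form the diagram $E_{10}$. The norm $-1$ roots become the norm $-2$ vectors of $I_{1,10}(2)$, so $\Gamma$ is the Coxeter group of $E_{10}$. This is the arithmetic group $Aut(II_{1,9})^+$. Here $n=10$ and $d(\Gamma)=9$.

**Example 5.2.** Borcherds [B, example 5.4] described the group of the K3 surface with $\rho=20$ and determinant 7 as the fundamental group of a category with five objects. By theorem 4.3 this group is not commensurable with an arithmetic group. The proof shows that it has infinitely many ends.

**Example 5.3.** The bounds $n\ge5$ in theorem 2.4 and $\rho\ge6$ in theorem 4.1 cannot be lowered. Nikulin [N83, theorem 0.2.6] showed that for the Picard lattices $\langle2^m\rangle\oplus D_4(-1)$, with $m\ge5$, every cusp has rank 0 although the group is infinite. As noted in [F-O-Y], these contradict Mukai's conjecture. Totaro's criterion says nothing about them. Theorem 4.1 shows that for large $m$ their groups are not lattice-like, and are not even virtually fundamental groups of aspherical 3-manifolds. In the same way, only finitely many Picard lattices with $\rho\ge4$ give virtually free groups or virtual surface groups.

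**Example 5.4.** The lattices $I_{1,n}$ and $II_{1,n}$ have $e=1$, so for them the sparseness of the mirrors comes from the dimension alone. Theorem 2.4 shows that for all large $n$ the quotients of their automorphism groups by their reflection groups are not lattice-like. This is in contrast with Conway's quotient for $II_{1,25}$, which is virtually $\mathbf Z^{24}$.

**Example 5.5.** Let $X$ be a projective irreducible holomorphic symplectic manifold with Picard lattice $L$. By Markman [Mk, section 6], the image of its group of birational automorphisms in $Aut(L)$ has the form $G/W$. Here $G$ has finite index in $Aut(L)^+$, and $W$ is generated by the reflections in prime exceptional divisors. Suppose that $L$ has dimension at least 4 and is not a rescaling of a member of $\mathcal E$. Then this image is commensurable with an arithmetic group if and only if $X$ has no prime exceptional divisor. The set $\mathcal E$ is the same for all dimensions and deformation types.
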